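# An Area Law Without Trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area law for holographic screens assumes that one null expansion of each leaf vanishes and that the other is negative everywhere. We replace the second condition by an optimal one. On a hypersurface of any signature foliated by marginal surfaces, the growth of area equals the null energy flux, weighted by the solution of a linear elliptic equation on the leaf. Nonnegativity of this weight on the support of the flux is necessary and sufficient for an area law under a given bound on the velocity of the leaves. The Bousso–Engelhardt law is the case in which no bound is given. We also prove a lower bound on the growth that requires no control of the second expansion. It yields exact area laws for an observer's light cones in inhomogeneous cosmologies, and for black holes near equilibrium in general slicings, even when that expansion takes both signs.

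---

The area of an event horizon cannot decrease [1], but locating the horizon requires the whole future of the spacetime. Hayward [2] and Ashtekar and Krishnan [3] found area laws for quasi-locally defined hypersurfaces of fixed signature. Bousso and Engelhardt [4,5] removed the restriction on signature. They proved that area is monotonic along any regular future holographic screen, a hypersurface foliated by compact surfaces whose null expansions obey $\theta_k=0$ and $\theta_l<0$.

**The Trapping Problem.** A pointwise sign for $\theta_l$ is retained in the extensions of this law to subregions [6], to anchored leaves [7], and to nonmarginal leaves [8]. It is also part of the current definition of a dynamical horizon [9]. On contracting ingoing light fronts it holds automatically [10].

In general, however, the condition is fragile, because $\theta_l$ contains second derivatives of the position of the leaf along $k$. Consider a Schwarzschild horizon of radius $R$, with Kruskal parameter $V$. By Eq. (13) below, the cut $V=1+\epsilon\cos\theta$ has
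$$-\theta_l=(1+3\epsilon\cos\theta)/R^2 .$$
Thus a tilt of the slicing with $1/3<\epsilon<1$ already violates trapping. We will see that arbitrarily weak density ripples can do the same to a cosmological screen. Trapping also fails in simulations of black hole mergers [11].

Mösta et al. [12] noted that it is unclear whether area should be monotonic along smooth pieces of an apparent horizon in the absence of such a sign. Near a stationary black hole, second laws for the apparent horizon are known at first and second order in perturbation theory [13,14].

Here we give the exact criterion (Theorem 1), and a sufficient condition that can be read off from the position and slope of the leaves (Theorem 2). Neither uses a perturbative expansion.

**Marginal Tubes.** All fields are smooth. A *leaf* $\sigma$ is a closed, connected, embedded spacelike surface of codimension 2, with future null normals $k,l$ obeying $g(k,l)=-1$. It is *marginal* if $\theta_k=0$. We call a marginal leaf *trapped* if also $\theta_l<0$.

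A *marginal tube* is a hypersurface foliated by marginal leaves $\sigma(r)$. We write its leaf-orthogonal evolution vector as
$$h=-\psi\,l+\beta\,k .$$
Where $\psi>0$, it is spacelike and outward for $\beta>0$, and timelike and past-directed for $\beta<0$. The area changes at the rate
$$\dot A=-\int_\sigma\psi\,\theta_l . \tag{1}$$
Past screens are covered by reversing time.

Let $D$, $\Delta$ and $R_\sigma$ be the connection, Laplacian and scalar curvature of the leaf. For an orthonormal tangent frame $e_A$, define
$$\varsigma_{AB}=g(\nabla_Ak,e_B),\qquad s_A=-g(\nabla_Ak,l),\qquad W=|\varsigma|^2+R_{ab}k^ak^b .$$
On a marginal leaf, $\varsigma$ is the shear. We assume the null curvature condition, so $W\ge0$.

For an arbitrary leaf, the variation of the expansion is [15, Lemma 3.1]
$$\delta_h\theta_k=L\psi-\beta W+\big(\psi\theta_l-g(\nabla_hk,l)\big)\theta_k , \tag{2}$$
where
$$L\psi=-\Delta\psi+2s\cdot D\psi+\big(Q+\operatorname{div}s-|s|^2\big)\psi,\qquad Q=\tfrac12R_\sigma-G_{ab}k^al^b .$$
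The adjoint $L^*$ is obtained by $s\to-s$. Along a marginal tube, therefore,
$$L\psi=\beta W . \tag{3}$$

For a function $b$ on $\sigma$, set $L_b=L-bW$. Call $b$ *strictly stable* if the principal eigenvalue of $L_b$ is positive. We use the following standard facts [15, Sec. 4]. The operators $L_b$ and $L_b^*$ have the same principal eigenvalue. It is positive if either operator maps some positive function to a positive function. In that case both are invertible, and their inverses map nonzero nonnegative functions to positive functions.

The inequality $\beta\ge b\psi$ is a one-sided bound on the velocity of the leaf. It says that the tube does not move backward through a family of hypersurfaces tangent to $X=-l+bk$. These are spacelike slices for $b>0$ and ingoing light fronts for $b=0$. Negative $b$ admits tubes with $\psi>0$ that are timelike or of mixed signature.

**Theorem 1.** *Let $\sigma$ be marginal, let $L_b$ be invertible, and let $v_b$ solve*
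$$L_b^*v_b=-\theta_l . \tag{4}$$

*(i) Every marginal tube through $\sigma$ satisfies*
$$\dot A=\int_\sigma v_b\,W\,(\beta-b\psi) . \tag{5}$$

*(ii) The inequality $\dot A\ge0$ holds at $\sigma$ for every marginal tube with $\beta\ge b\psi$ if and only if $v_b\ge0$ wherever $W>0$.*

*(iii) Among strictly stable $b$, the condition $v_b\ge0$ is preserved when $b$ is increased. It is implied by $\theta_l\le0$. If $W>0$, it holds for all strictly stable $b$ only if $\theta_l\le0$.*

Thus the area is nondecreasing along any marginal tube whose leaves each admit a $b$ with $\beta\ge b\psi$ and $v_b\ge0$.

This contains the Bousso–Engelhardt law. On a regular future screen, $W>0$ by definition, and $\psi>0$ for one orientation of $r$ [5, Theorem IV.2]. Any $b<\beta/\psi$ then has $L_b\psi>0$ and so is strictly stable. Trapping gives $v_b>0$, and (5) gives $\dot A>0$.

By (iii), pointwise trapping is what the criterion becomes when nothing is known about the velocity. For a given strictly stable $b$, only an average of $\theta_l$ against a positive Green function needs a sign.

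**Proof of Theorem 1.** Equation (3) reads $L_b\psi=W(\beta-b\psi)$. Hence
$$\dot A=\int\psi\,L_b^*v_b=\int v_b\,L_b\psi .$$
This proves (i) and the sufficiency in (ii).

For necessity, suppose $v_bW<0$ at some point. Choose a smooth $N>0$, concentrated near that point, with $\int v_bWN<0$. We construct a tube with $\beta-b\psi=N$, by the method of [15].

Let $\Theta(\zeta,r)$ be the expansion along $k$ of the surface $\exp(\zeta X+rNk)$. This is a smooth map from a neighborhood of zero in $C^{2,\alpha}(\sigma)\times\mathbb R$ to $C^{0,\alpha}(\sigma)$. It vanishes at zero, and by (2) its $\zeta$-derivative there is $L_b$. The implicit function theorem gives $\zeta(r)$ with $\Theta(\zeta(r),r)=0$, and elliptic regularity makes this family smooth.

Its initial velocity $\dot\zeta X+Nk$ vanishes nowhere. For small $r$ it therefore foliates a hypersurface, with $\beta-b\psi=N$ on $\sigma$. By (5), $\dot A<0$.

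For (iii), let $b'\ge b$ be strictly stable, and suppose $v_b\ge0$. Then
$$L_{b'}^*(v_{b'}-v_b)=(b'-b)Wv_b\ge0,$$
so $v_{b'}\ge v_b$. Positivity of the inverse also shows that $\theta_l\le0$ implies $v_b\ge0$.

Finally, suppose that $W>0$ and that $v_b\ge0$ for all strictly stable $b$. Given any function $\psi>0$, choose $b<L\psi/(W\psi)$. This $b$ is strictly stable, and $-\int\psi\theta_l=\int v_bL_b\psi\ge0$. Since $\psi$ is arbitrary, $\theta_l\le0$. ∎

**A Geometric Criterion.** We next give a condition that does not require solving (4). Let $t$ be a spacetime function with $k(t)>0$ on $\sigma$, and normalize $k(t)=1$. Fix a reference metric $\gamma_0$ on the manifold underlying the leaf. Call the leaf *$\Lambda$-bounded* if:

(a) its induced metric lies between $\Lambda^{-1}\gamma_0$ and $\Lambda\gamma_0$;

(b) the components of $\varsigma$, of the Riemann tensor, and of $\nabla t,\nabla^2t,\nabla^3t$ in the frames $(k,l,e_A)$ are bounded by $\Lambda$.

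This bounds the slope $Dt$. It does not bound $D^2t$, and it places no restriction on the sign or size of $\theta_l$.

Subscripts on $t$ will denote frame components of its spacetime derivatives. The vectors $e_A-t_Ak$ form an orthonormal basis of the plane $\Pi=k^\perp\cap\ker dt$. Define
$$a=t_{kk},\qquad P=\operatorname{tr}_\Pi\nabla^2t .$$
The quantity $P$ depends only on the point and on $k$, not on the slope. If $t$ is a time function, then $P>0$ says that its level sets contract across $\Pi$.

**Theorem 2.** *Let $\sigma$ be a $\Lambda$-bounded leaf of a marginal tube. Suppose that $\psi\ge0$ and $\beta W\ge-q\psi$ on $\sigma$, for a constant $0\le q\le\Lambda$. Let $\tau=t-t_0$, where $t_0\le\min_\sigma t$ is a constant. Then*
$$\dot A\ge\Big[\min_\sigma\,(P+\tau F-q\tau)-C\max_\sigma\,\tau\big(|\varsigma|+|a|\big)\Big]\int_\sigma\psi . \tag{6}$$
*Here $F$ is a universal polynomial in the quantities listed in (b), and $C$ depends only on $\Lambda$ and $\gamma_0$. In particular, after enlarging $C$,*
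$$\dot A\ge\Big[\min_\sigma P-C\big(\max_\sigma t-\min_\sigma t\big)\Big]\int_\sigma\psi . \tag{7}$$

So in a region whose slices contract in all directions, $\Lambda$-bounded leaves with this velocity bound obey an area law as soon as each is nearly simultaneous. No symmetry is needed, and the curvature need not be small.

**Proof of Theorem 2.** Call an expression *tame* if it is a universal polynomial in the quantities in (b). Write $\simeq$ for equality up to tame terms. The proof has three steps.

*Step 1: the coefficients of $L$.* Let $\chi_{AB}=g(\nabla_Al,e_B)$. This tensor is not tame, and we must track where it appears. The Gauss–Weingarten relations are
$$\nabla_Ae_B=D_Ae_B+\chi_{AB}k+\varsigma_{AB}l,\qquad \nabla_Ak=\varsigma_{AB}e_B+s_Ak .$$
They give
$$D_AD_Bt=t_{AB}+\chi_{AB}+\varsigma_{AB}\,l(t),\qquad \Delta t=t_{AA}+\theta_l . \tag{8}$$

Differentiating $k(t)=1$ along the leaf gives
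$$s=-\varsigma\cdot Dt-\omega,\qquad \omega_A=t_{Ak}.$$
Hence $s$ is tame. So are $\nabla_Ak$ and $Da$.

In $\operatorname{div}\omega$, the only term that is not tame comes from $\nabla_Ae_A$. Therefore
$$\operatorname{div}\omega\simeq a\theta_l\simeq\operatorname{div}(aDt).$$
It follows that the one-form $B=\omega-aDt$ has tame divergence.

The Codazzi equation expresses $D_A\varsigma_{BC}-D_B\varsigma_{AC}$ through $s$, $\varsigma$ and the Riemann tensor. Since $\operatorname{tr}\varsigma=0$, its trace shows that $\operatorname{div}\varsigma$ is tame. With (8) we obtain
$$\operatorname{div}s\simeq-\varsigma\cdot\chi-\operatorname{div}(aDt).$$
The Gauss equation with $\theta_k=0$ gives $Q\simeq\varsigma\cdot\chi$. The two terms $\varsigma\cdot\chi$ cancel in $L$, leaving
$$L\psi=-\Delta\psi+2s\cdot D\psi+\big[c-\operatorname{div}(aDt)\big]\psi, \tag{9}$$
with $c$ tame.

*Step 2: an approximate solution of (4).* From (8) and (9),
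$$-\theta_l-L^*\tau=t_{AA}+2\operatorname{div}(\tau s)-c\tau+\tau\operatorname{div}(aDt).$$
Insert
$$s=-\varsigma\cdot Dt-B-aDt,\qquad t_{AA}=P+2B\cdot Dt+a|Dt|^2 .$$
The terms $B\cdot Dt$ and $a|Dt|^2$ cancel by the product rule. We find
$$-\theta_l-L^*\tau=P+\tau F-\operatorname{div}Z, \tag{10}$$
where $F=-c-2\operatorname{div}B$ is tame and
$$Z=\tau\,(2\varsigma\cdot Dt+aDt).$$
This identity holds on every marginal leaf, for every constant $t_0$.

Multiply (10) by $\psi$, integrate, and use (1) and (3):
$$\dot A=\int\tau\beta W+\int\psi\,(P+\tau F)+\int Z\cdot D\psi . \tag{11}$$
Since $\tau\ge0$, the first term is at least $-q\int\tau\psi$. It remains to bound the last term.

*Step 3: a gradient estimate.* We show that
$$\int|D\psi|\le C\int\psi . \tag{12}$$
We have $\psi\ge0$ and $(L+q)\psi\ge0$. By the strong maximum principle, either $\psi\equiv0$, in which case there is nothing to prove, or $\psi>0$.

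We use Moser's test functions [16, Sec. 8.6]. Fix $p>2$ for which the Sobolev embedding $H^1\subset L^p$ holds on $\sigma$. By (a), its constant depends only on $\Lambda$ and $\gamma_0$. Set $m=1+p/2>2$ and $\psi=\phi^m$.

Multiply $(L+q)\psi\ge0$ by $\phi^{2-m}$ and integrate by parts, using (9):
$$m(m-2)\int|D\phi|^2\le\int\Big[2\phi\,(ms+aDt)\cdot D\phi+(c+q)\phi^2\Big].$$
All coefficients on the right are bounded in terms of $\Lambda$. Hence $\|D\phi\|_2\le C\|\phi\|_2$, and therefore $\|\phi\|_p\le C\|\phi\|_2$. The Cauchy–Schwarz and Hölder inequalities now give
$$\int|D\psi|=m\int\phi^{p/2}|D\phi|\le m\|\phi\|_p^{p/2}\|D\phi\|_2\le C\|\phi\|_2^m\le C\int\phi^m .$$
This is (12). Together with (11) it proves (6). Taking $t_0=\min_\sigma t$ gives (7). ∎

**Cosmology.** The natural screen of an observer consists of the maximal-area cuts of the observer's past light cones [17]. From here on we work in four dimensions.

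Let $g_0$ be an expanding flat FRW metric whose energy density and pressure have positive sum. Take a compact segment of a comoving worldline whose past light cones each reach a maximal sphere. Let $U$ be a compact neighborhood of these cones, from their tips to slightly beyond those spheres.

**Corollary 1.** *For every $\Lambda$ there is an $\epsilon>0$ with the following property. If*
$$\|g-g_0\|_{C^2(U)}\le\epsilon,\qquad \|g\|_{C^3(U)}\le\Lambda,$$
*then the zeros of the expansion on the past light cones of the same worldline segment form a smooth marginal tube. Its area increases strictly toward the future.*

*Proof.* Let $r$ be the cosmic time of the tip. Reverse the time orientation, and let $t$ be minus the cosmic time. For $g_0$, $P$ is twice the Hubble rate, so it has a positive lower bound. Also $W>0$ on the screen.

The geodesic flow of $g$ is $C^1$-close to that of $g_0$ and is bounded in $C^2$. Near the FRW screen, the cones therefore foliate a neighborhood, and their affine tangent field has the same closeness and bounds. Its expansion $\theta$ is uniformly close to the FRW value and is bounded in $C^1$. By the Raychaudhuri equation, $k(\theta)$ is negative and bounded away from zero there.

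Each generator thus has one zero of $\theta$ there. The zeros form a smooth tube whose leaves have bounded slope. The oscillation of $t$ on a leaf tends to zero with $\epsilon$. The induced metric and the shear at a point of a cut of a null hypersurface do not depend on the slope of the cut, so they are close to their FRW values. Hence the leaves are $\Lambda'$-bounded, with $\Lambda'$ independent of $\epsilon$.

The cones are nested, so $\psi>0$. The condition $h(\theta)=0$ gives $|\beta W|\le C\psi$. For small $\epsilon$, (7) gives $\dot A>0$. ∎

The Bousso–Engelhardt hypothesis fails for metrics in this class. Write $g_0=S(\eta)^2(-d\eta^2+d\mathbf x^2)$ and take
$$g=\exp\!\big[2\mu\ell^3\cos(z/\ell)\big]\,g_0 .$$
For fixed $\mu$ and $\ell\to0$, this metric is bounded in $C^3$ and converges to $g_0$ in $C^2$. In particular, the perturbation of the stress tensor tends to zero.

On the cone $\eta=\eta_0-\rho$, with polar coordinates $(\rho,\theta,\varphi)$, the leaf $\rho(\theta)$ solves
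$$f(\rho)=\mu\ell^2\cos\theta\,\sin(\rho\cos\theta/\ell),\qquad f=\partial_\rho\log\big[\rho\,S(\eta_0-\rho)\big].$$
Here $f'<0$ at the zero of $f$. Differentiating gives $\rho_\theta=O(\ell)$ and
$$\rho_{\theta\theta}=-\frac{\mu\rho^2}{f'}\cos\theta\,\sin^2\theta\,\sin(\rho\cos\theta/\ell)+O(\ell).$$
Apply (8) with $t=-\eta$. The term $t_{AA}$ tends to its FRW value, while $\Delta t$ oscillates with an amplitude proportional to $\mu$. For large $\mu$ and small $\ell$, the second expansion therefore takes both signs on the leaves. Corollary 1 still applies.

**Black Holes.** Let $K$ be a Killing horizon of a metric $g_0$, with closed connected cuts and constant surface gravity $\kappa>0$. Suppose that one cut is trapped.

This holds for subextremal Kerr–Newman. In ingoing coordinates, with radius $\rho$, horizon radii $\rho_\pm$ and $j=J/M$, the coordinate spheres have area element proportional to
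$$\big[(\rho^2+j^2)^2-j^2\sin^2\theta\,(\rho-\rho_+)(\rho-\rho_-)\big]^{1/2}.$$
Its $\rho$-derivative at $\rho_+$ is positive. By axisymmetry the tangential part of $\partial_\rho$ is divergence-free, so $\theta_l<0$.

Let $u$ be the Killing parameter measured from the trapped cut. Then $V=e^{\kappa u}$ is affine. Take $k=\partial_V$, and extend $V$ smoothly off $K$.

The Killing flow maps any cut to an isometric one and multiplies $\theta_l$, in this normalization, by $e^{\kappa u}$. Thus $\delta_{Vk}\theta_l=\theta_l$. Exchanging $k$ and $l$ in (2) gives $\delta_{Vk}\theta_l=-L^*V$. So on every cut,
$$L^*V=-\theta_l . \tag{13}$$
The weight in Theorem 1 is therefore the Kruskal parameter. It is positive however the cut is tilted.

**Corollary 2.** *Fix $\Lambda$ and $V_1>1$. There are constants $\epsilon,\delta>0$ with the following property. Let $g$ obey the null curvature condition and be $\epsilon$-close to $g_0$ in $C^2$ near the portion $1\le V\le V_1$ of $K$. Let $\sigma$ be a marginal leaf within $\epsilon$ of this portion, $\Lambda$-bounded for $t=V$, with $|k-\partial_V|\le\epsilon$ and $|\varsigma|\le\epsilon$. Then every marginal tube through $\sigma$ with $\psi,\beta\ge0$ satisfies*
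$$\dot A\ge\delta\int_\sigma\psi .$$

*Proof.* On $K$ we have $\varsigma=0$ and $a=0$. Also $P>0$, because $P$ equals $-\theta_l$ for the constant-$V$ cut through the point, which is trapped.

Equations (10) and (13), with $t_0=0$, give $P+VF=0$ on every cut. This therefore holds at every point of $K$, for every tangent plane of a cut. For $t_0=1/2$ it follows that
$$P+\tau F=\frac{P}{2V}>0 .$$

The quantities $P$, $F$ and $a$ are continuous functions of the point, the two-jet of the metric, the frame and $\varsigma$. The frames of our leaves are bounded: $e_A-t_Ak$ is an orthonormal basis of $\Pi$, the slope is bounded, and $l$ is determined by $k$ and $e_A$. As $\epsilon\to0$, any sequence of such frames has a subsequence converging to a frame adapted to a cut of $K$.

For small $\epsilon$, then, $P+\tau F$ has a positive lower bound, while $|\varsigma|+|a|$ is uniformly small. Apply (6) with $q=0$. ∎

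These hypotheses are met in any smooth spacelike slicing, for a sufficiently small perturbation. Differentiating (10) with respect to $t_0$ gives $L^*1=P/V>0$ on every cut of $K$. Since $W=0$ there, every $b$ is strictly stable.

For a $C^3$-small perturbation of the metric, the implicit function theorem then provides a strictly stable marginal leaf in each slice, $C^{2,\alpha}$-close to the cut. These leaves advance with $N=\beta-b\psi>0$, where $b>0$. Since $L_b\psi=NW\ge0$, we have $\psi\ge0$ and $\beta>0$. Moreover, $\psi>0$ unless $W$ vanishes on the whole leaf.

In particular, suppose a black hole converges in $C^3$, along the Killing flow, to subextremal Kerr–Newman. Take any slicing that converges smoothly to a Killing-invariant spacelike one. At all sufficiently late times, the area of the marginal leaves near the horizon is nondecreasing, and it increases strictly whenever there is flux. No rate of convergence is needed.

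The sign of the weight cannot be replaced by trapping on most of the leaf. Write the half $V<0$ of the Kruskal spacetime as
$$-(1-2M/\rho)\,dy^2-2\,dy\,d\rho+\rho^2d\Omega^2,\qquad V=-e^{-y/4M}.$$
Replace $M$ in the line element by $M+\epsilon M_1(y)$. Here $M_1$ is nonincreasing and nonconstant, varies only for $-1/2<V<-1/4$, and vanishes afterward. This is a Vaidya solution with null dust of positive energy.

Take a cut $V=f$ of the unperturbed horizon, with $f=1$ outside an arbitrarily small disc and $\min f=-1$. In any spacelike slicing through this cut, the implicit function theorem gives a strictly stable, achronal marginal tube for small $\epsilon$. Its leaf near the cut is trapped outside the disc.

Equation (13) extends to $V\le0$, since the boost isometry acts there too. Hence $v_b=f+O(\epsilon)$. Also $W=\epsilon W_1+O(\epsilon^2)$, where $W_1\ge0$ is nonzero and is supported where $f<0$. By (5), the area strictly decreases for small $\epsilon>0$.

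**Relation to the First Law.** Bousso and Engelhardt asked how far the first law extends to screens [4]. When $L$ is invertible, Einstein's equation turns (5), with $b=0$, into
$$\frac{\dot A}{4G_N}=2\pi\int_\sigma v_0\,\beta\left(T_{ab}k^ak^b+\frac{|\varsigma|^2}{8\pi G_N}\right). \tag{14}$$
This is exact, in any signature. It has the form of a Clausius relation with local inverse temperature $2\pi v_0$.

Near a Killing horizon, $v_0\to V$, and (14) becomes the physical process first law of [13]. In spherical symmetry, $v_0=-\theta_l/Q$, and (14) is Hayward's first law [18].

In a collapsing flat FRW universe with equation-of-state parameter $-1<w<1/3$, a leaf of radius $R$ has $Q=(3w-1)/2R^2<0$. Thus $v_0<0$. The past-directed growth of area noted in [4] corresponds to a negative temperature in (14).

The operator in (4) is not new. It governs the transverse expansion on isolated horizons [19]. Engelhardt and Wall solved the case $b=0$, for stable trapped leaves, to locate an extremal surface on an auxiliary stationary null hypersurface [20]. In those terms, $v_0$ is the affine distance from that surface to the leaf. What we add is that the sign of this distance decides the area law, and that it can be controlled when $\theta_l$ cannot.

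**Discussion.** For each velocity bound with $L_b$ invertible, Theorem 1 identifies exactly the leaves that obey an area law. This settles the question of [12] for smooth evolution through strictly stable leaves: monotonicity for every lapse is equivalent to $v_b\ge0$ on the support of the flux. The criterion remains quasi-local, since it involves only the geometry at one leaf.

Theorem 2 shows that the area law is more robust than the hypothesis from which it was derived. Trapping is sensitive to second derivatives of the leaf along $k$. The area law survives when only the displacement, slope, shear and velocity are controlled.

Our results concern smooth tubes and do not address jumps of the apparent horizon. We have not computed the constant in (6), so the two corollaries do not give numerical tolerances. Equation (4), by contrast, can be solved on any given leaf. Its solution on the merger horizons of [11] would show which episodes of area growth are forced by the geometry of the leaf, and which depend on the lapse.
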